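\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Equidistribution of Extremal Points in Multivariate Polynomial Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Kadec, the points of maximal deviation in best polynomial approximation on an interval follow the arcsine law along a subsequence of degrees. We determine what becomes of this theorem in $\R^d$. On every centrally symmetric convex body with $d\ge2$, there is a continuous function whose best approximants are unique and whose extremal points accumulate only on two chords. Nevertheless, the theorem holds for almost every continuous function on any regular compact set, and along the whole sequence of degrees. For such a function the best approximants of degree $n$ form a polytope, each vertex has exactly $\binom{n+d}{d}+1$ extremal points, and the counting measures of these points converge to the pluripotential equilibrium measure.
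\end{abstract}

\section{Introduction}

The points where a continuous function deviates most from its polynomial of best uniform approximation have been investigated by Chebyshev, Kadec, Lorentz, Kro\'o, Saff, Blatt, Totik, and many others. An account of the univariate theory is given in the book of Andrievskii and Blatt \cite{AB}. Let $\Pi_n$ be the space of real polynomials of total degree at most $n$, and let $\|\cdot\|$ be the supremum norm on a compact set $K\subset\R^d$. For $f\in C(K)$ we put
\[
E_n(f)=\min_{p\in\Pi_n}\|f-p\|,\qquad \cB_n(f)=\{p\in\Pi_n:\|f-p\|=E_n(f)\}.
\]
The \emph{extremal set} of $f-p$ and, when this set is finite, its \emph{counting measure} are
\[
A(f,p)=\{x\in K:|f(x)-p(x)|=\|f-p\|\},\qquad
\tau(f,p)=\frac1{\#A(f,p)}\sum_{x\in A(f,p)}\delta_x .
\]
On $K=[-1,1]$, the best approximant is unique and its extremal set contains $n+2$ points of alternation. Kadec \cite{Ka} proved that, for every $f$ that is not a polynomial, these points are distributed according to $dx/(\pi\sqrt{1-x^2})$ along a subsequence of degrees. Lorentz \cite{Lo} showed that one cannot dispense with the subsequence. For compact sets in the complex plane, density of the extremal points was studied by Kro\'o and Saff \cite{KS}. Blatt, Saff and Totik \cite{BST} then proved that Fekete subsets of the extremal sets converge to the equilibrium measure, again along a subsequence.

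Much less is known in several variables. There is no alternation theorem, best approximants need not be unique, and an extremal set may have far fewer points than the dimension of $\Pi_n$, see Rivlin and Shapiro \cite{RS}. Density of extremal sets in this setting was considered by Kro\'o \cite{Kr}. To our knowledge, two basic questions have remained open. Can the best approximants of every function be chosen so that their extremal points are dense? Is there a multivariate counterpart of the arcsine law? We answer the first question in the negative. We answer the second in the affirmative for almost every continuous function, with no passage to a subsequence. The latter feature seems to be new even on an interval.

Kadec's argument selects the degrees for which $E_{n+1}(f)\le(1-n^{-2})E_n(f)$, and examines the difference of two consecutive best approximants. In several variables this single polynomial carries too little information, and we show on the ball that it detects just one inscribed ellipse. We use a random perturbation of $f$ instead. If the perturbation is rough, then all possible extremal points belong to a finite, well separated set, so that best approximation becomes a finite linear program. A given choice of active constraints occurs with probability at most its determinant times a factor $e^{o(n^{d+1})}$, and there are only $e^{o(n^{d+1})}$ choices. Hence the extremal points nearly maximize the Vandermonde determinant, and the theorem of Berman, Boucksom and Witt Nystr\"om \cite{BBW} identifies their limit.

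Our treatment of near ties follows the idea of the isolation lemma of Mulmuley, Vazirani and Vazirani \cite{MVV}, and perturbing a linear program to avoid ill-conditioned bases is familiar from the work of Spielman and Teng \cite{ST}. For L\'evy processes on the line, the finite sets mentioned above correspond to the contact sets of Lipschitz minorants studied by Abramson and Evans \cite{AE}.

\section{Equidistribution of Extremal Points in Several Variables}

Regard $K\subset\R^d$ as a subset of $\C^d$, and let
\[
g_K(z)=\sup\left\{\frac{\log|p(z)|}{\deg p}:\ p\text{ a complex polynomial},\ \deg p\ge1,\ \|p\|\le1\right\}
\]
be its extremal function. The set $K$ is called \emph{regular} if $g_K$ is finite and continuous on $\C^d$. Convex bodies and closures of bounded Lipschitz domains are regular. A regular set is not pluripolar, so it is infinite and no nonzero polynomial vanishes on it. Its equilibrium measure $\mu_K$ is the Monge--Amp\`ere measure $(dd^cg_K)^d$ normalized to have unit mass, see \cite{Kl} for background. For the unit ball $d\mu_K=c_d(1-|x|^2)^{-1/2}dx$, and for the cube $\mu_K$ is the product of arcsine distributions, see \cite{BT}.

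Let $N=N_n=\binom{n+d}{d}$ be the dimension of $\Pi_n$. For a set $S$ of $N$ points, $V(S)$ denotes the modulus of the Vandermonde determinant formed from the monomials of $\Pi_n$. Its maximum $V_n$ over $S\subset K$ is attained at the Fekete sets. Let $M_n$ be the least number $M\ge1$ such that
\[
|p(x)-p(y)|\le M\|p\|\,|x-y|,\qquad p\in\Pi_n,\quad x,y\in K.
\]
For regular $K$ we have $M_n^{1/n}\to1$. Indeed, given $\eps>0$, the bound $|p|\le e^{\eps n}\|p\|$ holds in a fixed complex neighborhood of $K$. Cauchy's estimate then takes care of nearby points $x,y$, and the remaining pairs are trivial.

Let $X$ be a centered Gaussian random element of $C(K)$ with Cameron--Martin space $H$, see \cite{Bo}. We call $X$ \emph{rough} if there are $\alpha\in(0,1)$ and $C_0,\rho_0>0$ such that, for all $a\in K$ and $0<r\le\rho_0$, the space $H$ contains a function $\psi_{a,r}:K\to[0,1]$ with
\begin{equation}\label{rough}
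\psi_{a,r}(x)=1\ \text{ if } |x-a|\le r,\qquad \psi_{a,r}(x)=0\ \text{ if }|x-a|\ge2r,\qquad \|\psi_{a,r}\|_H\le C_0r^{-\alpha}.
\end{equation}
For a stationary field with spectral density $w$, any real test function $\varphi$ on $\R^d$ satisfies
\begin{equation}\label{spec}
\|\varphi|_K\|_H^2\le C\int|\widehat\varphi(\xi)|^2\,\frac{d\xi}{w(\xi)}.
\end{equation}
Dilating a fixed bump function, we see that such a field is rough if $w(\xi)\ge c(1+|\xi|)^{-d-2\alpha}$. An example with $\alpha=1/2$ is the field with covariance $e^{-|x-y|}$. The same computation applies to fractional Brownian fields of any Hurst index $\alpha\in(0,1)$, including Brownian motion, once we add an independent normal constant. This constant has no effect on extremal sets.

\begin{theorem}\label{main}
Suppose that $K\subset\R^d$ is a regular compact set, $X$ is a rough Gaussian field on $K$, and $f_0\in C(K)$ is arbitrary. Then $f=f_0+X$ has the following properties with probability one.\\
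\textup{(i)} For every $n$, the set $\cB_n(f)$ is a polytope, and $A(f,p)$ consists of exactly $N_n+1$ points for each of its vertices $p$.\\
\textup{(ii)} For all large $n$ and every vertex $p$ of $\cB_n(f)$, the set $A(f,p)$ contains a subset $S$ of $N_n$ points such that
\[
V(S)\ge(nM_n)^{-cN_n}\,V_n,
\]
where $c$ depends only on $d$ and $\alpha$.\\
\textup{(iii)} For every choice of vertices $p_n$ of $\cB_n(f)$, we have $\tau(f,p_n)\stackrel{w}{\rightarrow}\mu_K$ as $n\to\infty$.
\end{theorem}

A unique best approximant is of course a vertex, so a selection is made only when uniqueness fails. Following Christensen \cite{Ch} and Hunt, Sauer and Yorke \cite{HSY}, a universally measurable property is said to hold for \emph{almost every} $f\in C(K)$ if there is a random element $X$ such that $f_0+X$ has this property almost surely for every $f_0$. Since $f_0$ is arbitrary in Theorem \ref{main}, we obtain the multivariate form of Kadec's theorem.

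\begin{corollary}\label{cor}
Let $K\subset\R^d$ be a regular compact set. For almost every $f\in C(K)$, and any extreme points $p_n$ of $\cB_n(f)$, the whole sequence $\tau(f,p_n)$ converges weakly to $\mu_K$.
\end{corollary}

For $d\ge2$, the word ``almost'' cannot be removed, even if we ask only for density and allow any subsequence and any choice of best approximants.

\begin{theorem}\label{counter}
Every centrally symmetric convex body $K\subset\R^d$, $d\ge2$, has two chords $I$ and $I'$ through its center with the following property. For each $\delta>0$ there is $f\in C(K)$ that has a unique best approximant $p_n\in\Pi_n$ for every $n\ge0$, and such that the numbers
\[
\max_{x\in A(f,p_n)}\dist(x,I\cup I')
\]
are all smaller than $\delta$ and tend to zero as $n\to\infty$.
\end{theorem}

One cannot confine the extremal points much further. On the ball, a one-dimensional remnant of Kadec's theorem survives for every function.

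\begin{proposition}\label{ball}
Let $K$ be the unit ball of $\R^d$, $d\ge2$. Suppose that $f\in C(K)$ is not a polynomial, and that $p_n\in\cB_n(f)$ are arbitrary. Then there is an ellipse $\Gamma\subset K$ centered at the origin, with major semi-axis $1$ and possibly degenerate to a diameter, such that $\max_{x\in\Gamma}\dist(x,A(f,p_n))\to0$ along a subsequence.
\end{proposition}

Roughness of the field is not needed for density. Order $\Pi_n$ lexicographically by the coefficients in a fixed basis, and let $p_n(f)$ be the first element of the compact set $\cB_n(f)$. It is an extreme point of this set.

\begin{proposition}\label{smooth}
Let $K$ be a regular compact set in the interior of a closed ball $Q\subset\R^d$. Let $X$ be a centered Gaussian element of $C(K)$ such that, for some $l$ and $C$, every $\varphi\in C^\infty(Q)$ satisfies $\varphi|_K\in H$ and $\|\varphi|_K\|_H\le C\|\varphi\|_{C^l(Q)}$. There is a constant $C'$ such that, for every $f_0\in C(K)$, the function $f=f_0+X$ almost surely satisfies
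\[
\max_{x\in K}\dist\big(x,A(f,p_n(f))\big)\le C'\,\frac{\log n}{n}\qquad\text{for all large }n.
\]
\end{proposition}

By \eqref{spec}, this applies to the fields with spectral density $(1+|\xi|^2)^{-l}$, $l>d/2$, whose paths are as smooth as we wish when $l$ is large. If $K$ has interior points, the rate is optimal up to the logarithm, because the field with covariance $e^{-|x-y|}$ satisfies the hypothesis and produces only $O(n^d)$ extremal points.

We do not know the limiting distribution for smooth fields. An interior extremal point of a smooth function imposes $d+1$ conditions on the approximant rather than one, which suggests the following.

\begin{conjecture}
Let $K$ be a convex body, and let $f=f_0+X$ be as in Proposition \ref{smooth}. Almost surely, every open ball $U$ satisfies
\[
\liminf_{n\to\infty}\frac{\#(A(f,p_n(f))\cap U)}{N_n}\ge\frac{\mu_K(U)}{d+1}.
\]
\end{conjecture}

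\section{Proofs}

We write $B(a,r)=\{x\in K:|x-a|\le r\}$. An \emph{$r$-net} is a maximal subset of $K$ with mutual distances greater than $r$. For $r\le1$ it has $O(r^{-d})$ points, and the sets $B(a,r)$ centered at these points cover $K$. The letter $C$ denotes constants that may change from line to line. The exceptional sets of functions in Theorem \ref{main} are analytic subsets of $C(K)$, hence universally measurable, and we work with completed probability spaces.

Our first lemma is standard.

\begin{lemma}\label{gauss}
If $\psi_1,\dots,\psi_m\in H$ are linearly independent, then $X=X'+\sum_i s_i\psi_i$, where the vector $s=(s_1,\dots,s_m)$ is independent of $X'$ and has a density bounded by $\prod_i\|\psi_i\|_H$. If $m=1$, then $s_1\|\psi_1\|_H$ is a standard normal variable.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be an orthonormal basis of the span of the $\psi_i$ in $H$, and let $\gamma_1,\dots,\gamma_m$ be the corresponding measurable linear functionals of $X$. They are independent standard normal variables, and are independent of $X'=X-\sum\gamma_ie_i$. The linear map $s\mapsto\gamma$ has Jacobian $\det(\langle\psi_i,\psi_j\rangle_H)^{1/2}$, which is at most $\prod\|\psi_i\|_H$ by Hadamard's inequality.
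\end{proof}

For $g\in C(K)$ and $L\ge1$, define the set of \emph{$L$-peaks} of $g$ by
\[
\Gamma_L(g)=\{x\in K:\ g(y)\le g(x)+L|x-y|\ \text{ for all }y\in K\}.
\]
If $p$ is $L$-Lipschitz on $K$, then every maximum point of $g-p$ belongs to $\Gamma_L(g)$. In particular, $\Gamma_L(g)$ is not empty.

\begin{lemma}\label{local}
Suppose that distinct points of $\Gamma_{2L}(g)$ are more than $4\rho$ apart. If $x\in\Gamma_L(g)\cap B(a,\rho)$, then $x$ is the only maximum point of $g$ on $B(a,\rho)$.
\end{lemma}

\begin{proof}
Assume that $y\in B(a,\rho)$, $y\ne x$ and $g(y)\ge g(x)$. Let $z$ maximize $g(z)-2L|z-y|$ over $K$. Then $z\in\Gamma_{2L}(g)$, and
\[
g(z)-2L|z-y|\ge g(y)\ge g(x)\ge g(z)-L|z-y|-L|y-x|.
\]
The first two inequalities show that $z\ne x$. Comparing the two ends gives $|z-y|\le|y-x|$, so that $|z-x|\le4\rho$. This is impossible, as $x\in\Gamma_{2L}(g)$.
\end{proof}

The next lemma is the main probabilistic step. Its second part is needed because $f_0$ may have a positive and a negative peak extremely close to each other.

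\begin{lemma}\label{peaks}
Let $f=f_0+X$ be as in Theorem \ref{main}, and put $\kappa=(1-\alpha)/2$. For $L\ge1$ and $\rho>0$, the following statements hold with probability at least $1-CL^{1+d/\kappa}\rho^\kappa$, where $C$ depends only on $K$ and the law of $X$.\\
\textup{(i)} Distinct points of $\Gamma_L(f)$ are more than $3\rho$ apart, and the same is true of $\Gamma_L(-f)$.\\
\textup{(ii)} For every $L$-Lipschitz function $p$ on $K$, the set $A(f,p)$ contains at most one pair of distinct points at distance at most $\rho$.
\end{lemma}

\begin{proof}
Let $r_j=2^{-j}$, and fix $j_*\ge1$ with $r_{j_*}\le\rho_0$. Denote by $\nu_j$ the largest cardinality of a subset of $\Gamma_L(f)$ with mutual distances greater than $r_j$. Thus $\nu_j$ is nondecreasing and $1\le\nu_j\le C2^{jd}$.

Fix $j\ge j_*$ and write $r=r_j$. Take an $r/16$-net $Z$, and put $B_a=B(a,r/16)$ for $a\in Z$. Let $\cE_a$ be the event that $B_a$ meets $\Gamma_L(f)$. Since $\Gamma_L(f)$ is covered by $\nu_j$ balls of radius $r$,
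\begin{equation}\label{count}
\sum_{a\in Z}\P(\cE_a)\le C\,\E\nu_j .
\end{equation}
Call $(a,b)\in Z^2$ a \emph{link} if $3r/8<|a-b|\le9r/8$. Each $a$ belongs to a bounded number of links. If $x\in B_a$, $y\in B_b$ and $r/2<|x-y|\le r$, then $(a,b)$ is a link. For a link, set
\[
W_b=\max\{f(z)-f(w):\ z,w\in K,\ |z-w|\le r,\ |z-b|\ge r/8,\ |w-b|\ge r/8\},
\]
and consider the events
\begin{align*}
F_{ab}&=\cE_a\cap\Big\{\big|\max_{B_a}f-\max_{B_b}f\big|\le2Lr\Big\},\\
G_{ab}&=\cE_a\cap\Big\{\big|\max_{B_a}f-\min_{B_b}f-W_b\big|\le3Lr\Big\}.
\end{align*}

To estimate their probabilities, let $\psi=\psi_{b,r/16}$ and write $X=X'+\gamma\psi/\|\psi\|_H$ by Lemma \ref{gauss}. We condition on $X'$. Decreasing $\gamma$ does not increase $f$ anywhere and does not change it on $B_a$. Hence, if $\cE_a$ occurs for some value of $\gamma$, it occurs for all smaller values. Furthermore, $W_b$ does not depend on $\gamma$, while $\psi=1$ on $B_b$. So each of $F_{ab}$ and $G_{ab}$ confines $\gamma$ to an interval of length
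\[
\Delta=6Lr\|\psi\|_H\le CLr^{1-\alpha}.
\]
Let $\beta$ be the supremum of the values of $\gamma$ for which $F_{ab}$ occurs, assuming that there are any. These values lie in $[\beta-\Delta,\beta]$, and $\cE_a$ occurs for all $\gamma<\beta$. The standard normal density $\phi$ and distribution function $\Phi$ satisfy $\phi(t)\le2j\Phi(t)$ for $t\ge-j$, since $\phi/\Phi$ is decreasing and is at most $j+1/j$ at $t=-j$. Therefore
\[
\P(F_{ab}\mid X')\le\Phi(-j)+2j\Delta\,\Phi(\beta)\le e^{-j^2/2}+2j\Delta\,\P(\cE_a\mid X').
\]
The same bound holds for $G_{ab}$. Let $D_j$ be the total number of events $F_{ab}$ and $G_{ab}$ that occur. Summing over links, and using \eqref{count} and $\nu_j\ge1$, we obtain
\begin{equation}\label{Dj}
\E D_j\le C2^{jd}e^{-j^2/2}+CjL2^{-j(1-\alpha)}\E\nu_j\le CL2^{-\kappa j}\,\E\nu_j .
\end{equation}

Suppose that $x,y\in\Gamma_L(f)$ satisfy $r/2<|x-y|\le r$, with $x\in B_a$ and $y\in B_b$. The definition of a peak gives
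\[
\max_{B_a}f\le f(y)+2Lr,\qquad \max_{B_b}f\le f(x)+2Lr,
\]
so $F_{ab}$ occurs. Now take $\nu_{j+1}$ peaks with mutual distances greater than $r/2$, and delete each one that is within distance $r$ of another. No two of these peaks lie in the same $B_a$, so at most $D_j$ are deleted, and at most $\nu_j$ remain. Hence $\nu_{j+1}\le\nu_j+D_j$, and \eqref{Dj} yields
\[
\E\nu_{j+1}\le(1+CL2^{-\kappa j})\,\E\nu_j .
\]
We iterate this inequality from the least $j_0\ge j_*$ with $2^{\kappa j_0}\ge L$. The product of the factors is bounded by a constant, and $\nu_{j_0}\le CL^{d/\kappa}$. Thus $\E\nu_j\le CL^{d/\kappa}$ for all $j$, and
\[
\P(D_j>0\text{ for some }j\ge k)\le CL^{1+d/\kappa}2^{-\kappa k},\qquad k\ge j_*.
\]
The same estimate applies to $-f$, because $-X$ has the law of $X$.

After enlarging $C$, we may assume that $r_{k+1}<3\rho\le r_k$ for some $k\ge j_*$. Suppose that $D_j=0$ for all $j\ge k$, both for $f$ and for $-f$. Then (i) holds, because two peaks within distance $3\rho$ would cause one of the events $F_{ab}$.

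To prove (ii), let $t=\|f-p\|$. We have $t>0$, for otherwise $\Gamma_L(f)=K$ would be infinite, contrary to (i). By (i), two distinct extremal points within distance $\rho$ carry opposite signs. Assume that there are two different pairs $(x,y)$ and $(x',y')$ with $|x'-y'|\le|x-y|\le\rho$, where $f-p=t$ at $x,x'$ and $f-p=-t$ at $y,y'$. If $y=y'$, then (i) forces $x=x'$. Hence $|y-y'|>3\rho$ and $|y-x'|>2\rho$. Choose $j\ge k$ with $r/2<|x-y|\le r=r_j$, and a link with $x\in B_a$, $y\in B_b$. As $r<2\rho$, the pair $(x',y')$ is admissible in the definition of $W_b$. Since $f(z)-f(w)\le2t+L|z-w|$ for all $z,w\in K$, we find that
\[
2t-Lr\le W_b\le2t+Lr,\qquad 2t-Lr\le\max_{B_a}f-\min_{B_b}f\le2t+2Lr .
\]
Also $x\in\Gamma_L(f)\cap B_a$. Thus $G_{ab}$ occurs, which is a contradiction.
\end{proof}

The limit measure is identified by the following result of Berman, Boucksom and Witt Nystr\"om \cite{BBW}. An exposition in the language of $\C^d$ is given in \cite{Le}.

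\medskip
\noindent{\bf Theorem BBW.} {\em Let $K\subset\C^d$ be a compact set that is not pluripolar. If sets $S_n\subset K$ of $N_n$ points satisfy
\[
\lim_{n\to\infty}\big(V(S_n)/V_n\big)^{1/(nN_n)}=1,
\]
then the measures $N_n^{-1}\sum_{x\in S_n}\delta_x$ converge weakly to $\mu_K$.}

\begin{proof}[Proof of Theorem \ref{main} and of Corollary \ref{cor}]
(i) Letting $\rho\to0$ in Lemma \ref{peaks}, we see that almost surely all sets $\Gamma_L(\pm f)$ are finite. In particular, $f$ is not a polynomial. The members of a bounded subset of $\Pi_n$ have a common Lipschitz constant $L$. On such a subset,
\begin{equation}\label{finite}
\|f-p\|=\max\{\sigma(f(x)-p(x)):\ \sigma=\pm1,\ x\in\Gamma_L(\sigma f)\}
\end{equation}
is a maximum of finitely many affine functions of $p$. Since $\cB_n(f)$ is bounded, it is a polytope.

For $x\in A(f,p)$, let $\sigma(x)$ be the sign of $f(x)-p(x)$. If $p\in\cB_n(f)$ has at most $N$ extremal points, there is a nonzero pair $(q,u)\in\Pi_n\times\R$ with $q(x)+\sigma(x)u=0$ on $A(f,p)$. By \eqref{finite}, $\|f-p-\eps q\|=E_n(f)+\eps u$ for all real $\eps$ near $0$. Thus $u=0$, $q\ne0$, and $p$ is not a vertex. So every vertex has at least $N+1$ extremal points.

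For the opposite bound, we describe extremal points by discrete data. Given $\rho>0$, fix a $\rho$-net $Z_\rho$. A \emph{label} is a pair $(a,\sigma)\in Z_\rho\times\{-1,1\}$. We denote by $\xi(a,\sigma)$ the maximum point of $\sigma f$ on $B(a,\rho)$, provided that it is unique. Observe that neither the existence nor the position of $\xi(a,\sigma)$ changes if we add to $f$ a function that is constant on $B(a,\rho)$.

Suppose that some $p\in\Pi_n$ has $N+2$ extremal points. By Lemma \ref{local} and the finiteness of the sets of peaks, for a sufficiently small dyadic $\rho\le\rho_0$ these points have the form $\xi_i=\xi(a_i,\sigma_i)$, where $\sigma_i$ are their signs and $|a_i-a_j|\ge3\rho$ for $i\ne j$. Fix $n$, $\rho$ and such labels, and apply Lemma \ref{gauss} to the functions $\psi_{a_i,\rho}$. Each of them equals $1$ on its own set $B(a_i,\rho)$ and vanishes on the others. Conditionally on $X'$, the points $\xi_i$ are therefore fixed, and the vector $(f(\xi_i))$ has a density in $\R^{N+2}$. But this vector must lie in the subspace
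\[
\{(p(\xi_i)+\sigma_it)_i:\ p\in\Pi_n,\ t\in\R\},
\]
whose dimension is at most $N+1$. This has probability zero. There are countably many choices of $n$, $\rho$ and labels, and (i) follows.

\smallskip
(ii) For large $n$, put
\[
\Lambda=nM_n,\qquad L=2\Lambda,\qquad \rho=\Lambda^{-b},\qquad b=\frac{3+d/\kappa}{\kappa}.
\]
Let $\Omega_n$ be the event that $\|f\|\le n$ and that the conclusions of Lemma \ref{peaks} hold with $2L$ and $12\rho$ in place of $L$ and $\rho$. Those conclusions fail with probability $O(\Lambda^{-2})=O(n^{-2})$. By the Borel--Cantelli lemma, almost surely $\Omega_n$ occurs for all large $n$.

On $\Omega_n$, every $p\in\cB_n(f)$ satisfies $\|p\|\le2n$, and so is $L$-Lipschitz. Let $p$ be a vertex. We can number its extremal points $x_0,\dots,x_N$ so that all pairs, except possibly $x_0,x_1$, are more than $12\rho$ apart. By Lemma \ref{local}, $x_i=\xi(a_i,\sigma_i)$, where $\sigma_i=\sigma(x_i)$ and $a_i\in Z_\rho$ is within distance $\rho$ of $x_i$. These labels satisfy
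\begin{equation}\label{labels}
|a_i-a_j|>10\rho\ \text{ for } i\ne j,\ \{i,j\}\ne\{0,1\},\qquad\text{and}\qquad \sigma_0=-\sigma_1\ \text{ if }|a_0-a_1|<3\rho,
\end{equation}
the last condition being a consequence of Lemma \ref{peaks}(i). The number of such sequences of labels is at most $(C\rho^{-d})^{N+1}$.

Fix a sequence satisfying \eqref{labels}. Write $\xi_i=\xi(a_i,\sigma_i)$, $y=(f(\xi_i))_{i=0}^N$ and $\sigma=(\sigma_i)_{i=0}^N$. If $|a_0-a_1|\ge3\rho$, we apply Lemma \ref{gauss} to $\psi_{a_0,\rho},\dots,\psi_{a_N,\rho}$. Otherwise we apply it to $\psi_{a_1,4\rho},\psi_{a_2,\rho},\dots,\psi_{a_N,\rho}$. In both cases each of the functions is constant on each $B(a_i,\rho)$, so the points $\xi_i$ are determined by $X'$. Up to a vector determined by $X'$, we have
\[
y=(s_0,s_1,s_2,\dots,s_N)\qquad\text{or}\qquad y=(s_1,s_1,s_2,\dots,s_N),
\]
respectively. Let $\theta$ be an auxiliary independent variable, uniform on $[0,1]$. We claim that
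\begin{equation}\label{density}
\text{the conditional density of } y+\theta\sigma \text{ given } X' \text{ is at most } (C\rho^{-\alpha})^{N+1}.
\end{equation}
In the first case, this bound already holds for $y$ by Lemma \ref{gauss} and \eqref{rough}, and it is preserved under convolution. In the second case $\sigma_0=-\sigma_1$, so the affine map $(\theta,s_1,\dots,s_N)\mapsto y+\theta\sigma$ has determinant $\pm2$, and \eqref{density} follows again.

Let $\ell_1,\dots,\ell_N$ be the Lagrange basis of $\Pi_n$ at a Fekete set of $K$. Let $D$ be the square matrix with rows
\[
(\ell_1(\xi_i),\dots,\ell_N(\xi_i),\sigma_i),\qquad i=0,\dots,N.
\]
It is determined by $X'$. Expansion along the last column gives
\begin{equation}\label{expand}
|\det D|\le(N+1)\max_{0\le i\le N}\frac{V(\{\xi_j:j\ne i\})}{V_n}.
\end{equation}
Suppose that $\Omega_n$ occurs and that our labels arise from a vertex $p=\sum c_k\ell_k$. Then $|c_k|\le\|p\|\le2n$, $E_n(f)\le n$, and $f(\xi_i)=p(\xi_i)+\sigma_iE_n(f)$. Hence, whatever the value of $\theta$,
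\[
y+\theta\sigma=D\,(c_1,\dots,c_N,E_n(f)+\theta)^T\in D\big([-2n,2n]^{N+1}\big).
\]
The set on the right has volume $(4n)^{N+1}|\det D|$. We combine this with \eqref{density} and \eqref{expand}, and sum over all sequences of labels. It follows that, for any $\eta>0$, the probability that $\Omega_n$ occurs and that some vertex has $V(S)<\eta V_n$ for all $N$-point subsets $S$ of its extremal set is at most
\[
(Cn\rho^{-d-\alpha})^{N+1}(N+1)\,\eta .
\]
Take $\eta=\Lambda^{-cN}$ with $c=2(d+1)b+7$. The last bound is then at most $\Lambda^{-2}\le n^{-2}$ for large $n$, and the Borel--Cantelli lemma proves (ii).

\smallskip
(iii) Since $(nM_n)^{1/n}\to1$, the sets $S$ from (ii) satisfy the hypothesis of Theorem BBW. By (i), the extremal set has only one additional point, which does not affect the limit. Corollary \ref{cor} follows on taking for $X$ the field with covariance $e^{-|x-y|}$.
\end{proof}

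\begin{proof}[Proof of Theorem \ref{counter}]
An invertible affine change of variables preserves $\Pi_n$. So we may assume that $K=-K$ and that the ellipsoid of least volume containing $K$ is the unit ball. By John's theorem, the points of contact span $\R^d$. Choose linearly independent unit vectors $u,u'\in K$, and let $I=[-u,u]$ and $I'=[-u',u']$. Put $I_k=I$ for odd $k$ and $I_k=I'$ for even $k$.

For $w\in\{u,u'\}$ and odd $m\ge3$, we use the highest weight spherical harmonic
\[
q_{m,w}(x)=\operatorname{Re}\big(x\cdot w+i\sqrt{1-|x|^2}\big)^m,
\]
which is a polynomial in $x$ of degree at most $m$. Let $T_m$ be the Chebyshev polynomial, and put $\varrho(x)=(1-\dist(x,\R w)^2)^{1/2}$. On the unit ball,
\begin{equation}\label{beam}
q_{m,w}(tw)=T_m(t),\qquad |q_{m,w}(x)|\le\varrho(x)^m,\qquad |q_{m,w}(x)|\le m|x|.
\end{equation}
The last estimate follows from $q_{m,w}=\varrho^mT_m(x\cdot w/\varrho)$ and the inequality $|T_m(t)|\le m|t|$, valid for odd $m$ and $|t|\le1$. On the chord that does not contain $w$, we use the last estimate for $|x|\le1/(2m)$ and the second one elsewhere. This gives
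\begin{equation}\label{gap}
|q_{m,w}|\le1-c_0m^{-2}\quad\text{on that chord},
\end{equation}
where $c_0>0$ depends only on the angle between $u$ and $u'$.

We construct functions $f_k\in C^\infty(\R^d)$, integers $0=m_0<m_1<\dots$, polynomials $P_k\in\Pi_{m_k}$, numbers $0<\eps_{k+1}\le2^{-k}$, and finite sets $S_k\subset K\setminus(I\cup I')$. At stage $k$, the following will hold for $1\le j\le k$.

\smallskip
(a) The function $s_{j,k}=\eps_j-|f_k-P_{j-1}|$ is nonnegative on $K$, and its zero set in $K$ is $S_j$.

(b) If a polynomial $R$ of degree less than $m_j$ satisfies $R\,(f_k-P_{j-1})\ge0$ on $S_j$, then $R=0$.

(c) $s_{j,k}>2^{k+2}\eps_{k+1}$ on $I_{k+1}$.

\smallskip
\noindent We also require that

\smallskip
(d) $\|f_k-P_k\|\le\eps_{k+1}/2$.

\smallskip
\noindent The induction starts with $f_0=P_0=0$ and $\eps_1=1$.

Assume that stage $k$ is complete. Write $\eps=\eps_{k+1}$ and $I_{k+1}=[-w,w]$. Choose an open neighborhood $W$ of $I_{k+1}$, contained in its $\delta2^{-k-1}$-neighborhood, such that the inequalities (c) hold on $W$. Then $W$ misses $S_1,\dots,S_k$. Fix $\chi\in C_c^\infty(W)$ with $0\le\chi\le1$ and $\chi=1$ near $I_{k+1}$. Let $m>m_k$ be a large odd integer, and put $q=q_{m,w}$ and $\eta=m^{-3}$.

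Take a finite set $Y\subset(K\cap w^\perp)\setminus\{0\}$ on which no nonzero polynomial of degree less than $m$ on $w^\perp$ vanishes identically. For small $\lambda>0$, let $S_{k+1}$ consist of the points
\[
z=(1-\lambda)\cos(i\pi/m)\,w+\lambda y,\qquad 0\le i\le m,\quad y\in Y,
\]
with signs $\sigma(z)=(-1)^i$. These points lie in $K$ by convexity, and off $I_{k+1}$ because $y\ne0$. Since $\cos(i\pi/m)\ne0$, we can choose $\lambda$ so small that they also miss the other chord, and that $\chi(z)=1$ and $|q(z)-\sigma(z)|<\eta$.

For $z\in S_{k+1}$, choose smooth functions $0\le\beta_z\le1$ with pairwise disjoint supports, such that $\beta_z=1$ only at $z$. We take the support of $\beta_z$ so small that it misses $I\cup I'$ and that $|q-\sigma(z)|<\eta$ on it. With $\beta=\sum\beta_z$, define
\[
h=(1-\beta)(1-\eta)q+\sum_z\sigma(z)\beta_z,\qquad
f_{k+1}=P_k+(1-\chi)(f_k-P_k)+\eps\chi h .
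\]
On $K$ we have $|h|\le1-\eta(1-\beta)$ and $|h-q|\le\eta$. By (d),
\begin{equation}\label{tube}
|f_{k+1}-P_k|\le\eps\big((1-\chi)/2+\chi|h|\big)\quad\text{on }K,
\end{equation}
while $f_{k+1}-P_k=\eps\sigma(z)$ at $z\in S_{k+1}$. This proves (a) for $j=k+1$.

A univariate polynomial of degree less than $m$ whose signs alternate weakly at $m+1$ points is zero, as its divided difference shows. Thus a polynomial $R$ as in (b), with $j=k+1$ and $m_{k+1}=m$, vanishes on all the lines $\lambda y+\R w$, $y\in Y$. By the choice of $Y$, it vanishes identically.

Next, $f_{k+1}=f_k$ outside $W$, and $\|f_{k+1}-f_k\|\le2\eps$. Hence (c) on $W$ gives
\begin{equation}\label{slack}
s_{j,k+1}\ge(1-2^{-k-1})s_{j,k}\quad\text{on }K,\qquad 1\le j\le k,
\end{equation}
and (a) and (b) persist for $j\le k$.

The function $(1-\chi)(f_k-P_k)$ is smooth and does not depend on $m$. By Jackson's theorem on a cube, it is approximated on $K$ within $O(m^{-3})$ by some $R_m\in\Pi_m$. Set $P_{k+1}=P_k+\eps q+R_m$. Then
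\[
f_{k+1}-P_{k+1}=\big((1-\chi)(f_k-P_k)-R_m\big)+\eps\chi(h-q)-\eps(1-\chi)q .
\]
The last term is exponentially small on $K$ by \eqref{beam}, so $\|f_{k+1}-P_{k+1}\|=O(m^{-3})$ as $m\to\infty$. On $I_{k+2}$, the functions $s_{j,k+1}$ with $j\le k$ have a positive lower bound independent of $m$, by (a) and \eqref{slack}. Also $\beta=0$ there, so \eqref{gap} and \eqref{tube} give $s_{k+1,k+1}\ge\eps\min(1/2,c_0m^{-2})$ on $I_{k+2}$. Consequently, (c) and (d) hold at stage $k+1$ with $\eps_{k+2}=m^{-5/2}\le2^{-k-1}$, once $m$ is large enough. This completes the induction.

The functions $f_k$ converge uniformly on $K$ to some $f$, and $f=f_j$ on $S_j$. Since $\prod(1-2^{-k-1})>0$, it follows from \eqref{slack} that $|f-P_{j-1}|\le\eps_j$ on $K$, with equality exactly on $S_j$. Let $m_{j-1}\le n<m_j$, and suppose that $p\in\Pi_n$ satisfies $\|f-p\|\le\eps_j$. Then $(p-P_{j-1})(f-P_{j-1})\ge0$ on $S_j$, and $p=P_{j-1}$ by (b). Thus $P_{j-1}$ is the unique best approximant of degree $n$. Its extremal set $S_j$ lies within distance $\delta2^{-j}$ of $I_j$.
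\end{proof}

\begin{proof}[Proof of Proposition \ref{ball}]
We begin as Kadec did. The numbers $E_n=E_n(f)$ are positive and tend to zero, while $\prod_{n\ge2}(1-n^{-2})>0$. Hence $E_n-E_{n+1}\ge n^{-2}E_n$ for infinitely many $n$. We pass to a subsequence of these degrees along which $A(f,p_n)$ converges to a compact set $A$ in the Hausdorff metric.

By duality \cite{RS}, there is a signed measure $\lambda_n$ on $A(f,p_n)$, of total variation one, that annihilates $\Pi_n$ and satisfies $\int f\,d\lambda_n=E_n$. The polynomial $q=(p_{n+1}-p_n)/(2E_n)$ has degree at most $m=n+1$, and
\begin{equation}\label{kadec}
\|q\|\le1,\qquad \int q\,d\lambda_n\ge\frac{E_n-E_{n+1}}{2E_n}\ge\frac1{2n^2}.
\end{equation}
Lift $\lambda_n$ to the unit sphere of $\R^{d+1}$ by dividing the mass at $x$ equally between the points $(x,\pm\sqrt{1-|x|^2})$. The lifted measure $\widetilde\lambda_n$ annihilates all polynomials of degree at most $n$ in $d+1$ variables. It suffices to show that the preimage of $A$ in the sphere contains a great circle, because the projection of a great circle is an ellipse of the required kind.

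Suppose that it does not. By compactness, there is $\delta\in(0,1)$ such that, for all large $n$ in our subsequence, every great circle has a point at distance at least $\delta$ from the support of $\widetilde\lambda_n$. Let $a,b$ be orthonormal vectors and $\zeta=a+ib$. Rotating $a,b$ in their plane multiplies $\zeta$ by a unimodular constant, so we may assume that $a$ is such a point. Then $x\mapsto\zeta\cdot x$ maps the support of $\widetilde\lambda_n$ into
\[
F=\{z\in\C:\ |z|\le1,\ \operatorname{Re}z\le1-\delta^2/2\}.
\]
The logarithmic capacity of $F$ is less than one. Hence there is $\vartheta<1$ such that, for large $m$, some monic polynomial $t_m$ of degree $m$ is bounded by $\vartheta^m$ on $F$. We obtain
\[
\left|\int(\zeta\cdot x)^m\,d\widetilde\lambda_n(x)\right|=\left|\int t_m(\zeta\cdot x)\,d\widetilde\lambda_n(x)\right|\le\vartheta^m
\]
for all such $\zeta$.

Let $h_m=O(m^{d-1})$ be the dimension of the space of spherical harmonics of degree $m$. By Laplace's formula, its reproducing kernel at $(x,a)$, for normalized surface measure, equals $h_m$ times the average of $((a+ib)\cdot x)^m$ over unit vectors $b\perp a$. Only the component of $q$ in this space contributes to $\int q\,d\widetilde\lambda_n$. Therefore $|\int q\,d\lambda_n|\le h_m\vartheta^m$, contrary to \eqref{kadec}.
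\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
We first note a locality property. Suppose that $f$ and $g$ agree outside a compact set $U\subset K$, and that the extremal sets of $p=p_n(f)$ and $p'=p_n(g)$ both miss $U$. We claim that $p=p'$. Put $t=\|f-p\|$ and $t'=\|g-p'\|$. If $p\ne p'$, we may assume by symmetry that $(t',p')$ precedes $(t,p)$ lexicographically. For small $\eps>0$, the polynomial $p_\eps=p+\eps(p'-p)$ satisfies $|f-p_\eps|\le(1-\eps)t+\eps t'$. This holds outside $U$ by convexity, and on $U$ because $\max_U|f-p|<t$. Thus $(\|f-p_\eps\|,p_\eps)$ precedes $(t,p)$, contradicting the definition of $p_n(f)$.

Let $R$ be the diameter of $Q$, and put $m=\lfloor n/2\rfloor$ and $r=b(\log n)/n$, with a constant $b$ to be chosen. For $a\in K$, we use the standard needle polynomial
\[
q(x)=\frac{T_m\big(1+(r^2-|x-a|^2)/R^2\big)}{T_m(1+r^2/R^2)}\in\Pi_n,\qquad q(a)=1.
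\]
For large $n$, the denominator is at least $e^{mr/R}/2$. When $x\in Q$ and $|x-a|\ge r$, the argument in the numerator lies in $[0,1]$. By Markov's inequality, the derivatives of $q$ of order at most $l$ are $O(n^{2l}e^{-mr/R})$ at such points. Multiply $q$ by a smooth cutoff that vanishes for $|x-a|\le r$, equals $1$ for $|x-a|\ge2r$, and has derivatives of order at most $l$ bounded by $Cr^{-l}$. The resulting function $h$ satisfies $h=q$ on $K\setminus B(a,2r)$, and
\[
\|h\|_H\le Cn^{3l}e^{-mr/R}\le n^{-d-3}
\]
for a suitable $b$ and all large $n$.

Let $\cE_a$ be the set of functions $f$ with $\|f\|\le n$ and $A(f,p_n(f))\cap B(a,2r)=\emptyset$. Suppose that $f$ and $f+sh$ both belong to $\cE_a$. The function $g=f+sh-sq$ agrees with $f$ outside $B(a,2r)$. Moreover, $p_n(g)=p_n(f+sh)-sq$, with the same extremal set as for $f+sh$. The locality property gives $p_n(f+sh)-p_n(f)=sq$. Evaluating at $a$, we find that $|s|\le4n$.

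If $h=0$ on $K$, this shows that $\cE_a$ is empty. Otherwise Lemma \ref{gauss} gives
\[
\P(f_0+X\in\cE_a)\le4n\|h\|_H\le4n^{-d-2}.
\]
We sum over the $O(n^d)$ points $a$ of an $r$-net and apply the Borel--Cantelli lemma. Almost surely, for all large $n$, every point of $K$ lies within distance $3r$ of $A(f,p_n(f))$.
\end{proof}

\end{document}
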